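# A short proof of causal well-posedness for the two-sided characteristic Cauchy problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lupo proved that the characteristic Cauchy problem for a linear wave equation, posed on a closed achronal null hypersurface of a globally hyperbolic spacetime, has a global solution that is smooth on each side of the hypersurface. He also proved that it is unique in $H^{1/2+\varepsilon}_{\rm loc}$ under causal support conditions. We derive both statements from one Leibniz identity and the basic properties of the retarded and advanced Green operators. The proof uses no microlocal analysis, Sobolev estimates for Green operators, boundary integrals or Borel summation. It also gives uniqueness among continuous solutions.

## 1. The theorem

Let $(M,g)$ be a globally hyperbolic Lorentzian manifold of signature $(+,-,\dots,-)$. Let $P=\Box_g+X+q$, where $X$ is a smooth vector field and $q$ is a smooth function. Let $N\subset M$ be a closed, achronal, smoothly embedded null hypersurface. Write
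$$I^\pm=I^\pm(N),\qquad J^\pm=J^\pm(N),\qquad J=J^+\cup J^-,$$
and let $1^\pm$ be the indicator function of $J^\pm$. We shall see that $J$ is open.

A set $A\subset M$ is *past compact* if $A\cap J^-(p)$ is compact for every $p\in M$. Such a set is closed, since the open sets $I^-(p)$ cover $M$. *Future compact* is defined dually. We call a function $u$ on $M$

- *admissible* if $\operatorname{supp}u\subset J$, $\operatorname{supp}(1^+u)$ is past compact, and $\operatorname{supp}(1^-u)$ is future compact;
- *smooth on each side* if it is smooth on $M\setminus N$, and all derivatives of $u|_{I^+}$ and of $u|_{I^-}$ extend continuously to $N$.

**Theorem.**

**(A) Existence.** *Let $f\in C^\infty(N)$ have past and future compact support, and let $F\in C^\infty(M)$ be admissible. Then there is an admissible $\phi\in C^0(M)$, smooth on each side, such that $\phi|_N=f$ and $P\phi=F$ in $\mathcal D'(M)$.*

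**(B) Uniqueness.** *Let $\phi$ belong to $H^s_{\rm loc}(J)$ for some $s>1/2$, or to $C^0(J)$. Suppose that $P\phi=0$ and that $\phi$ has zero trace on $N$. If the support of $1^+\phi\in\mathcal D'(J)$ is past compact in $M$, then $\phi=0$ on $J^+$. If the support of $1^-\phi$ is future compact in $M$, then $\phi=0$ on $J^-$.*

The solution in (A) is locally Lipschitz, so it lies in $H^1_{\rm loc}$. By (B), it is the only admissible solution that is continuous or belongs to some $H^s_{\rm loc}$ with $s>1/2$.

### Earlier results

Apart from the continuous case of (B), the theorem is due to Lupo [L, Theorems 3.6, 3.7 and 3.13]. He also assumes that the null generators of $N$ are inextendible in $M$; we do not need to assume this. His is the only proof of the full statement that I know of. Its existence part globalises Rendall's method [R], which has a precursor in Friedlander's book [F, §5.4].

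Hörmander [H], Nicolas [Ni], and Bär and Tagne Wafo [BW] solve characteristic problems in finite energy spaces, on rougher hypersurfaces. These results give neither smoothness up to $N$ nor uniqueness below the energy class.

### What is new

The contribution is the proof, together with uniqueness under a weaker trace condition, (3) below. That condition covers continuous solutions, so existence and uniqueness now hold in the same class.

| Step | In [L] | Here |
|---|---|---|
| Uniqueness | Two jump formulae, Sobolev wave front sets, products of distributions, the Duistermaat–Hörmander mapping theorem, approximation by smooth solutions, reduction to spatially compact support | Multiply by a cutoff $\theta(x/\varepsilon)$ and let $\varepsilon\to0$ |
| Smoothness on each side | Null frames, propagation equations for all transverse derivatives, cross-sections of $N$, a global Borel lemma with support control | One inclusion of function spaces, (4), iterated finitely often |
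| The equation on all of $M$ | Gluing, by the divergence theorem on Lipschitz domains | Immediate from the definition of $\phi$ |

Several ingredients are known. Formula (5), which we take as the definition of the solution, is modelled on [BW, Theorem 22]. It appears in [L, Proposition 4.1] as a consequence of existence and uniqueness. The inclusion (4) is one step of the classical progressing wave expansion [CH, Ch. VI], [F]. Truncated expansions are used, for example, in [Bl] for the Minkowski light cone and in [ORS] for plane waves. Cutoff arguments are standard in the theory of removable singularities [HP]. The point here is that a cutoff at distance $\varepsilon$ from a null hypersurface costs only $\varepsilon^{-1}$, rather than $\varepsilon^{-2}$.

## 2. Standard facts

We use the following facts and their time reversals. None concerns null hypersurfaces or characteristic problems.

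**(C) Causality** ([O, Ch. 14], [B, §1], [BS]). For any set $S$, the set $I^+(S)$ is open and $J^+(I^+(S))=I^+(J^+(S))=I^+(S)$. If $A$ is past compact, then so is $J^+(A)$, and $A\cap J^-(K)$ is compact for every compact $K$. There is a smooth function $t$ on $M$ with $dt>0$ on all future-directed causal vectors.

**(G) Green operators** ([BGP, Corollary 3.4.3], [B, Corollary 3.11 and Lemma 4.1]). The operator $P$ is a bijection of the space of distributions with past compact support. Its inverse $G_+$ satisfies $\operatorname{supp}G_+r\subset J^+(\operatorname{supp}r)$. It restricts to continuous maps $C_c^\infty(M)\to C^\infty(M)$ and $\mathcal E'(M)\to\mathcal D'(M)$. We write $G_-$ for the inverse on distributions with future compact support.

Fact (G) expresses the well-posedness of the ordinary Cauchy problem. It is also the starting point of [L], and it is the only result about wave equations that we use.

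## 3. One coordinate and one identity

Choose a complete future-directed timelike vector field $V$, for instance one of unit length for a complete Riemannian metric. Its flow defines a map $\mathbb R\times N\to M$. This map is injective because $N$ is achronal, and it is a local diffeomorphism because $V$ is transverse to $N$. It therefore identifies $\mathbb R\times N$ with an open set $U\subset M$. We write points of $U$ as $(x,y)$, so that $N=\{x=0\}$.

Clearly $\{\pm x>0\}\subset I^\pm$. Achronality and (C) give $J^\pm\cap I^\mp=\emptyset$. Hence $U\cap J^\pm=\{\pm x\ge0\}$. A future-directed causal curve from $N$ to a point $p\notin N$ has a last point on the closed set $N$. It then enters $\{x>0\}$, so $p\in I^+$. Together with the time-reversed argument, this shows that
$$J^\pm=N\sqcup I^\pm,\qquad\text{and that } J=I^-\cup U\cup I^+\text{ is open.}$$

Since $N$ is null, $g(dx,dx)$ vanishes at $x=0$. Thus
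$$g(dx,dx)=xb\qquad\text{for some } b\in C^\infty(U).$$
Put
$$L=\operatorname{grad}x,\qquad T=2L+(\Box_gx)+dx(X).$$
We have $Lx=g(L,L)=xb$ and $g(L,V)=1$. So along $N$ the field $L$ is tangent to $N$, null and future directed. In particular, $T$ restricts to an operator on $N$.

For $\theta=\theta(x)$, the Leibniz rule gives the following identity on $U$:
$$P(\theta u)=\theta\,Pu+\theta'\,Tu+x\theta''\,bu. \tag{1}$$
Since $T(\theta'u)=\theta'\,Tu+2x\theta''\,bu$, it can also be written as
$$P(\theta u)=\theta\,Pu+T(\theta'u)-x\theta''\,bu. \tag{2}$$
By approximation, these identities remain valid when one of $\theta,u$ is a distribution and the other is smooth. For uniqueness we take $u$ rough, and for existence we take $\theta$ rough.

## 4. Proof of uniqueness

The regularity and trace assumptions in (B) enter only through local integrability and the following consequence:
$$\lim_{\varepsilon\to0}\ \frac1\varepsilon\int_{(0,\varepsilon)\times K}|\phi|\,d\mathrm{vol}_g=0\qquad\text{for every compact }K\subset N. \tag{3}$$
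For continuous $\phi$ this is clear. In the Sobolev case, localise to a compactly supported $\psi\in H^s(\mathbb R_x\times\mathbb R^d_y)$, and let $\hat\psi$ be its Fourier transform in $x$. Since $s>1/2$, the Cauchy–Schwarz inequality gives
$$\int\|\hat\psi(\xi,\cdot)\|_{L^2}\,d\xi\le C_s\|\psi\|_{H^s}.$$
Hence $x\mapsto\psi(x,\cdot)$ is continuous with values in $L^2$. Its value at $x=0$ is the trace, which is zero. This gives (3).

By time reversal it suffices to treat $J^+$. Let $u$ be $1^+\phi$, extended by zero to $M$. By hypothesis, the support $A$ of $1^+\phi$ is past compact, hence closed in $M$. It lies in $J\setminus I^-=J^+$. Thus $u\in L^1_{\rm loc}(M)$ has support $A$, and $Pu=0$ on $I^+$ and on $M\setminus A$. These two open sets and $U$ cover $M$. We show that $Pu=0$ on $U$ as well.

Take a smooth $\theta$ equal to $0$ on $(-\infty,\frac12]$ and to $1$ on $[1,\infty)$, and set $\theta_\varepsilon(x)=\theta(x/\varepsilon)$. Then $\theta_\varepsilon Pu=0$, so (2) reads
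$$P(\theta_\varepsilon u)=T(\theta_\varepsilon'u)-b\,x\theta_\varepsilon''u .$$
Both $\theta'_\varepsilon$ and $x\theta''_\varepsilon$ are bounded by $C/\varepsilon$ and vanish outside $(0,\varepsilon)$. By (3), $\theta'_\varepsilon u$ and $x\theta''_\varepsilon u$ tend to $0$ in $L^1_{\rm loc}(U)$. Also $\theta_\varepsilon u\to u$ in $L^1_{\rm loc}(U)$. Passing to the limit in $\mathcal D'(U)$ gives $Pu=0$ on $U$.

So $Pu=0$ on $M$, and $u$ has past compact support. By (G), $u=0$. This proves (B). ∎

## 5. Proof of existence

We need two elementary lemmas. The first says that $G_+$, being continuous, locally loses only finitely many derivatives.

**Lemma 1.** *Let $A$ be past compact, let $O\subset M$ be open and relatively compact, and let $m\ge0$. There is a $k$ such that $G_+r$ is $C^m$ on $O$ for every $r\in C^k(M)$ supported in $A$.*

*Proof.* Choose $\rho\in C_c^\infty(M)$ equal to $1$ near the compact set $A\cap J^-(\overline O)$. The support property in (G) gives $G_+r=G_+(\rho r)$ on $O$. Let $K$ be a compact neighbourhood of $\operatorname{supp}\rho$. By continuity of $G_+$, there are $k$ and $C$ such that
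$$\|G_+v\|_{C^m(\overline O)}\le C\|v\|_{C^k(K)}$$
for all smooth $v$ supported in $K$. Approximate $\rho r$ in $C^k$ by such functions $v_j$. Then $G_+v_j$ is Cauchy in $C^m$ on $O$, and it converges to $G_+(\rho r)$ in $\mathcal D'$. ∎

**Lemma 2.** *Let $A$ be past compact with $J^+(A)=A$. Let $\gamma,c\in C^\infty(N)$, with $c$ supported in $A$. Then $(L+\gamma)a=c$ has a solution $a\in C^\infty(N)$ supported in $A$.*

*Proof.* Follow the maximal integral curve of $L$ in $N$ backwards from a point $p$. It cannot stay in $A$. Otherwise it would stay in the compact set $N\cap A\cap J^-(p)$, and so exist for all negative times. This is impossible, because on that set $t$ is bounded and $Lt$ has a positive lower bound.

Since $J^+(A)=A$, the part of each maximal integral curve outside $A$ is therefore a nonempty initial segment. Along the curve, let $a$ be the solution of the linear ordinary differential equation that vanishes on this segment. If the backward flow for some fixed time takes $p$ outside the closed set $A$, it does the same for all nearby points. So $a$ is smooth, by smooth dependence on parameters. ∎

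Fix $\chi\in C_c^\infty((-1,1))$ with $\chi(0)=1$. For $a\in C^\infty(N)$ put
$$\tilde a(x,y)=\chi(x)\,a(y).$$
The set $[-1,1]\times\operatorname{supp}a$ is closed in $M$, since it is the image of a closed set under a complete flow over a compact time interval. So $\tilde a$ extends by zero to a smooth function on $M$. By construction,
$$\operatorname{supp}\tilde a\subset J,\qquad \operatorname{supp}\tilde a\cap J^\pm\subset J^\pm(\operatorname{supp}a).$$

**Proposition 3.** *If $h\in C^\infty(M)$ is admissible, then $G_+(1^+h)$ and $G_-(1^-h)$ are admissible, continuous, smooth on each side, and zero on $N$.*

*Proof.* By time reversal it suffices to treat $u=G_+(1^+h)$. Let $A=J^+(\operatorname{supp}(1^+h))$. This set is past compact, satisfies $J^+(A)=A\subset J^+$, and contains $\operatorname{supp}u$. For $k\ge0$ define the vector space
$$E_k=\{\,1^+v\ :\ v\in C^\infty(M),\quad v|_U\in x^kC^\infty(U),\quad \operatorname{supp}(1^+v)\subset A\,\}.$$
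These spaces decrease with $k$. Their elements are smooth on each side, and $E_{k+1}\subset C^k(M)$; both facts are clear on each of the open sets $U$, $I^+$ and $M\setminus A$, which cover $M$. We claim that
$$E_k\subset PE_{k+1}+E_{k+1}\qquad(k\ge0). \tag{4}$$

Let $r\in E_k$, and write $r=1^+x^kc$ on $U$ with $c$ smooth. Then $c|_N$ is supported in $A$. By Lemma 2 there is an $a\in C^\infty(N)$, supported in $A$, with
$$(k+1)(T+kb)\,a=c\quad\text{on }N.$$
Put $w=1^+x^{k+1}\tilde a\in E_{k+1}$, and apply (1) with $\theta=1^+x^{k+1}$. We have $x\theta''=k(k+1)1^+x^k$, which holds also for $k=0$ because $x\delta(x)=0$. Hence
$$Pw=1^+x^k\big[(k+1)(T+kb)\tilde a+xP\tilde a\big].$$
The bracket equals $c$ on $N$, so on $U$ it differs from $c$ by a smooth multiple of $x$. Also $\operatorname{supp}Pw\subset A$. Thus $r-Pw\in E_{k+1}$, which proves (4).

Now $1^+h\in E_0$. Applying (4) $k+1$ times gives $1^+h=Pw_k+r_k$, with $w_k\in E_1$ and $r_k\in E_{k+1}\subset C^k(M)$. By (G),
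$$u=w_k+G_+r_k\qquad\text{for every }k.$$
Given $O$ and $m$, choose $k$ as in Lemma 1. Then on $O$ the function $u$ is the sum of an element of $E_1$ and a $C^m$ function. Since $O$ and $m$ are arbitrary, $u$ is continuous and smooth on each side.

Finally, $u$ vanishes on $I^-$, and hence on $N$ by continuity. Its support is a past compact subset of $J^+$, so $u$ is admissible. ∎

**Proof of (A).** The support of $f$ is past and future compact, so $\tilde f$ and $P\tilde f$ are admissible by (C). Hence so is $h=F-P\tilde f$. Define
$$\phi=\tilde f+G_+(1^+h)+G_-(1^-h). \tag{5}$$
By Proposition 3, $\phi$ is admissible, continuous and smooth on each side, and $\phi|_N=f$. Since $h$ is supported in $J$ and $N$ has measure zero,
$$P\phi=P\tilde f+1^+h+1^-h=F\quad\text{in }\mathcal D'(M).$$
This completes the proof of the theorem. ∎

## 6. Two by-products

Two further statements of [L], which were not needed above, follow from the same identity. Taking $\theta=1^\pm$ in (1) and using $x\delta'=-\delta$, we get, for smooth $v$,
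$$P(1^\pm v)=1^\pm Pv\pm\delta(x)\,(T-b)v\quad\text{on }U. \tag{6}$$
The last term depends only on $v|_N$.

**The representation formula.** Take $v=\tilde f$ in (6), apply $G_\pm$, and substitute into (5). This gives
$$\phi=G_+(1^+F)+G_-(1^-F)+(G_+-G_-)\big(\delta(x)\,(T-b)f\big).$$
For $F=0$ this is the formula of [L, §4.1]. Indeed, since $Lx=xb$, the function $(\Box_gx-b)|_N$ is the divergence of $L|_N$ with respect to the density $d\mathrm{vol}_g/|dx|$. This is Lupo's expansion term.

**Gluing.** Lupo states the distributional equation in the following general form [L, Theorem 3.7].

*Let $F,\phi^+,\phi^-\in C^\infty(M)$, with $\operatorname{supp}F\subset\overline J$. Suppose that $\phi^+=\phi^-$ on $N$, that $P\phi^\pm=F$ on $J^\pm$, and that $\phi^\pm$ and $d\phi^\pm$ vanish on $\partial J^\pm\setminus N$. Then $P(1^+\phi^++1^-\phi^-)=F$ in $\mathcal D'(M)$.*

*Proof.* On $U$, the two $\delta$ terms in (6) cancel.

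Now work in a chart disjoint from $N$. If a smooth $v$ vanishes on the boundary of an open set $\Omega$, then $\partial_j(1_\Omega v)=1_\Omega\partial_jv$. To see this, integrate by parts against a test function on each interval in which a coordinate line meets $\Omega$. Applying this to $\phi^\pm$ and its first derivatives, with $\Omega=I^\pm$, gives $P(1^\pm\phi^\pm)=1^\pm F$.

It remains to see that $\overline J\setminus J$ has measure zero. It lies in $\partial I^+\cup\partial I^-$. By (C), each of these two closed sets meets every orbit of $V$ at most once, so it has measure zero by Fubini's theorem. ∎
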